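# Exact escape law and effective mobility edge for atoms released in a disordered two-dimensional channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a Bose gas in a dumbbell trap indicate that randomly placed square impurities hold atoms in the channel, that a regular array does not, and that the finite length creates an effective mobility edge. We prove a sharp form of these statements for the linear stage of the expansion, in the continuum and for every channel width, fill factor and impurity height. With drained reservoirs, a mode of energy $E$ in a random channel of length $L$ has lifetime $\exp[(\gamma(E)+o(1))L]$, where $1/\gamma$ is the localization length. The fraction of atoms left at time $e^{\alpha L}$ converges to the initial weight of the modes with $\gamma>\alpha$, and a sum rule bounds the width of this retained band. In a closed dumbbell the cloud stays localized for all times. By contrast, every regular channel with drained reservoirs empties in a time of order $L$.

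## I. Introduction

Interference among waves scattered by random impurities can halt their propagation [1]. A finite sample still leaks, and its leakage rate has long served as a measure of localization [2]. An experiment therefore needs to know which particles remain in a sample of given length after a given time.

Ultracold atoms give direct access to this question [3]. White *et al.* [4] studied a planar channel that joins two reservoirs and contains small repulsive scatterers. Najafabadi, Schumayer and Hutchinson [5] simulated a condensate released at the centre of such a channel. They found an exponential profile for random impurities and little hindrance by regular ones. Fast atoms escaped in both cases, which they interpreted as an effective mobility edge of the finite system. Their evidence is numerical, and the experimental comparison of the two patterns has been disputed [6].

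Exponentially small widths of localized resonances are familiar in physics [7]. The closest rigorous result we know is that of Klopp [8], who determined them for the one-dimensional lattice Anderson model. Lattice strips are localized at all energies [9]. Goldsheid and Sodin [10] discuss the conjecture that their eigenfunctions decay exactly at the slowest Lyapunov rate, and prove it along subsequences for regular disorder. A recent preprint [11] proves pure point spectrum on the square lattice, without a decay rate. In a continuum channel the infinitely many transverse modes obstruct the usual transfer-matrix methods [12]. The results for Poisson impurities in the plane [13] and for random waveguide walls [14] concern the bottom of the spectrum.

Here we derive the escape law of the continuum dumbbell at all energies. It requires localization with the exact decay rate, which we also prove. We use the barrier idea of Simon and Spencer [15] and the spectral averaging of Kotani and of Simon and Wolff [16]. Identical impurities have no random height to average over. We obtain the necessary monotone parameters from small holes between overlapping squares.

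## II. Details of the model

We set $\hbar=2m=1$ and measure lengths in units of the side of an impurity. The infinite channel is $S=\mathbb R\times(0,W)$, with Hamiltonian $H=-\Delta+V$ and Dirichlet walls. Its transverse wavenumbers are $q_j=j\pi/W$.

In a *random* pattern, axis-parallel unit squares are centred at the points of a planar Poisson process of density $\nu>0$. The potential equals $V_{\rm imp}>0$ on their union and vanishes elsewhere, so the fill factor is $\eta=1-e^{-\nu}$. A *regular* pattern is any potential with $0\le V\le V_{\rm imp}$ that is periodic in $x$.

The dumbbell has a channel $|x|<\ell$, where $\ell$ is an integer and $L=2\ell$. Two bounded reservoirs of fixed shape lie in $|x|>\ell$. Each begins with a straight collar, so the dumbbell coincides with $S$ for $|x|<\ell+1$. Let $1_R$ be the indicator of the reservoirs. With Dirichlet boundary conditions, define
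$$
A_L=-\Delta+V1_{|x|<\ell}-i\Lambda 1_R,\qquad
\psi_L(t)=e^{-itA_L}1_{|x|<\ell}\,\psi_0 ,\qquad N_L(t)=\|\psi_L(t)\|^2 .
$$
The case $\Lambda=0$ is the closed trap of Ref. [5]. For $\Lambda>0$ the reservoirs are drained. Functions on different domains are compared after extension by zero.

We omit the mean-field term, which Ref. [5] argues matters only at the start of the expansion. The normalized state $\psi_0\in L^2(S)$ is arbitrary and may depend on the pattern. It can thus be the state produced by that initial stage.

Fix an energy window $I=[q_1^2,E_0]$. Let $\chi_m$ be the indicator of the cell $m<x<m+1$. A *step in cell $m$* is a translate $\theta$ of a fixed smooth function of $x$ that rises from 0 to 1 strictly inside the cell. Solutions always satisfy the wall conditions. We use three estimates, each uniform over all potentials with $0\le V\le V_{\rm imp}$.

First, elliptic estimates bound the local $H^2$ norm of a solution, and hence a Hölder norm, by its $L^2$ norm on a slightly longer piece of channel. In particular, if $u$ solves $(H-z)u=0$ in cell $m$ and $z$ is bounded, then
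$$
\|[H,\theta]u\|\le C\|\chi_m u\| . \tag{1}
$$

Second, let $G$ be the resolvent of $H$ on $S$ or on a Dirichlet half-strip. At real energies $G$ means the boundary value from above. The operators $\chi_nG\chi_m$ exist for almost every $E$, and
$$
\big|\{E\in I:\|\chi_nG\chi_m\|>\lambda\}\big|\le C/\lambda . \tag{2}
$$
Indeed, Lemma 3.1 of Ref. [17] gives this for $M_1GM_2$ with Hilbert–Schmidt $M_i$, with constant $C\|M_1\|_{\rm HS}\|M_2\|_{\rm HS}$. If $P$ is the spectral projection below $E_0+1$, heat-kernel domination gives $\|\chi_nP\|_{\rm HS}\le C$. The remainder satisfies $\|(1-P)G\|\le1$.

The third estimate is of Agmon–Nirenberg type [18]. Let $\tau\ge4W(V_{\rm imp}+E_0)/\pi$ be an odd multiple of $\pi/2W$. Call a solution on $S$ with $E\in I$ *tame* if $e^{-\tau|x|}u\in L^2$. Then
$$
\|e^{-\tau|x|}u\|\le C_\tau\|\chi_0u\| . \tag{3}
$$
To see this, note that $|(p\pm i\tau)^2+q_j^2|\ge\pi\tau/2W$ for real $p$. Fourier transformation gives $\|e^{\pm\tau x}v\|\le(2W/\pi\tau)\|e^{\pm\tau x}\Delta v\|$. By the choice of $\tau$, we may replace $\Delta$ by $H-E$ at the cost of a factor 2. Apply this to $v=\theta u$ and $v=(1-\theta)u$, with $\theta$ a step in cell 0, and use (1).

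## III. Results

For a function $u$, write $\rho_u(x)=\int_x^{x+1}\!\int_0^W|u|^2$ for its column density averaged over one impurity length.

**Theorem 1 (random pattern).** Fix $W,\nu,V_{\rm imp}>0$ and the reservoirs. There is a nonrandom function $\gamma(E)$, positive almost everywhere, with
$$
\int_0^\infty\gamma(q_1^2+k^2)\,dk\le\frac{\pi}{4}\,\eta V_{\rm imp}, \tag{4}
$$
such that the following holds for almost every pattern.

(i) $H$ has an orthonormal eigenbasis $\varphi_j$ with distinct eigenvalues $E_j$. These satisfy $0<\gamma(E_j)<\infty$, and
$$
\lim_{x\to\pm\infty}|x|^{-1}\ln\rho_{\varphi_j}(x)=-2\gamma(E_j).
$$

(ii) For every $\Lambda\ge0$ there are numbers $z_{j,L}$, with $\Gamma_{j,L}=-2\,{\rm Im}\,z_{j,L}\ge0$, such that every $\psi_0=\sum_jc_j\varphi_j$ obeys
$$
\lim_{L\to\infty}\ \sup_{t\ge0}\Big\|\psi_L(t)-\sum_jc_je^{-iz_{j,L}t}\varphi_j\Big\|=0 . \tag{5}
$$
If $\Lambda=0$, then $\Gamma_{j,L}=0$. If $\Lambda>0$, then
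$$
\lim_{L\to\infty}L^{-1}\ln\Gamma_{j,L}=-\gamma(E_j). \tag{6}
$$

(iii) Consequently, for $\Lambda>0$ and every $\alpha>0$ different from all $\gamma(E_j)$,
$$
\lim_{L\to\infty}N_L(e^{\alpha L})=\sum_{j:\ \gamma(E_j)>\alpha}|c_j|^2 . \tag{7}
$$
For $\Lambda=0$, one has $\lim_{r\to\infty}\limsup_{L}\sup_{t\ge0}\|1_{|x|>r}\psi_L(t)\|=0$.

**Theorem 2 (regular pattern).** For every regular pattern, every $\psi_0$ and every $\Lambda>0$, we have $N_L(t_L)\to1$ if $t_L/L\to0$, and $N_L(t_L)\to0$ if $t_L/L\to\infty$.

In the convention of Ref. [5], the localization length is $\xi=1/\gamma$. Equation (7) says that the modes still present at time $t$ are those with
$$
\xi(E)<L/\ln t .
$$
This is the effective mobility edge. It does not depend on the loss rate or on the shape of the reservoirs. By (4), the retained wavenumbers $k$ have total measure at most $\pi\eta V_{\rm imp}L/(4\ln t)$.

### A. Randomly distributed scatterers

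#### 1. The localization length

Let $G_k$ be the resolvent on the Dirichlet half-strip $x>k$. Let $G$ be the resolvent on a longer half-strip or on $S$. For $m<k<n$ and a step $\theta$ in cell $k$, we have $\theta G\chi_m=G_k[H,\theta]G\chi_m$. By (1),
$$
\|\chi_nG\chi_m\|\le g(k,n)\,\|\chi_kG\chi_m\|,\qquad g(k,n):=C_0\|\chi_nG_k\chi_k\| . \tag{8}
$$
In particular $g(m,n)\le g(m,k)g(k,n)$. By (2), $\int_I\ln^+g\,dE\le C$ uniformly. For almost every $E$, Kingman's theorem therefore gives, almost surely,
$$
\lim_{n\to\infty}\frac1n\ln g(0,n)=\inf_n\frac1n\,\mathbb E\ln g(0,n)=:-\gamma(E). \tag{9}
$$
Reflection symmetry gives the same exponent towards the left.

**Lemma 1.** The exponent $\gamma$ is positive almost everywhere and satisfies (4).

*Proof.* Let $v(x)$ be a typical Bernoulli potential, equal to $0$ or $V_{\rm imp}$ on each cell. The Lyapunov exponent of $-d^2/dx^2+v$ is positive outside a discrete set of energies [19]. Its half-line Green function thus decays exponentially at almost every energy.

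Let $G^v$ be the resolvent on the half-strip $x>0$ with this striped potential. It separates into transverse modes, of which all but finitely many are uniformly evanescent. Hence $\|\chi_bG^v\chi_0\|\to0$ as $b\to\infty$, for almost every $E\in I$.

Put $u=G^v\chi_0f$ and take a step $\theta$ in cell $b$. Applying $H-z$ to $(1-\theta)u$ gives, for $n>b$,
$$
\chi_nG_0\chi_0f=\chi_nG_0[H,\theta]u-\chi_nG_0(V-v)(1-\theta)u .
$$
By (1) and (2), the first term is small in measure on $I$ when $b$ is large, uniformly in $n$, $V$ and $\|f\|\le1$. Fix such a $b$. Since $H^1\subset L^4$, the second term is small in the same sense when $V-v$ is small in $L^4(0<x<b+1)$.

The stripes are unions of unit squares, so this last condition has positive probability. For each $\delta>0$ we thus have a local event of positive probability on which
$$
|\{E\in I:g(0,n)>\delta\}|\le\delta\qquad(n>b).
$$
Almost surely a translate of this event occurs at some $a\ge1$. By (2), $g(0,a)\le\delta^{-1/2}$ outside a set of measure $C\sqrt\delta$. Submultiplicativity now shows that $g(0,n)\to0$ in measure.

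It follows that $\int_B\mathbb E\ln g(0,n)\,dE\to-\infty$ for every $B\subset I$ of positive measure, because the positive part stays bounded. If $\gamma\le0$ on $B$, these integrals are nonnegative by (9). Hence $\gamma>0$ almost everywhere.

The sum rule is an inequality version of the one-dimensional trace formula [20]. Put $e_n=\chi_n\sin q_1y$ and
$$
f_n(k)=\langle e_n,G_0(q_1^2+k^2)e_0\rangle,\qquad {\rm Im}\,k>0 .
$$
By polarization, $kf_n$ is a difference of two Herglotz functions whose values at $k=i\kappa$ are bounded uniformly in $n$ and $V$. So $f_n$ is in the Smirnov class, and the Poisson integral of $\ln^+|f_n|$ at $i\kappa$ is uniformly bounded. Since $V\ge0$, we also have $0<f_n(i\kappa)\le Ce^{-(n-1)\kappa}$ for $\kappa\ge1$. Nevanlinna factorization yields
$$
\ln f_n(i\kappa)\le-(n-1)\kappa+\frac{2\kappa}{\pi}\int_0^\infty\frac{\ln|f_n(k)|}{k^2+\kappa^2}\,dk .
$$

By the Feynman–Kac formula, $\ln f_n(i\kappa)$ is convex in $V$. Its mean is therefore at least its value for the constant potential $\eta V_{\rm imp}$, namely $-n\sqrt{\kappa^2+\eta V_{\rm imp}}+O(1)$. Take expectations, divide by $n$, and use (9) and Fatou's lemma:
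$$
\int_0^\infty\frac{\kappa^2\,\gamma(q_1^2+k^2)}{k^2+\kappa^2}\,dk\le\frac{\pi\kappa}{2}\Big(\sqrt{\kappa^2+\eta V_{\rm imp}}-\kappa\Big)\le\frac\pi4\eta V_{\rm imp}.
$$
Letting $\kappa\to\infty$ proves (4). ∎

Our lower bounds will come from pairing with a slowly growing solution.

**Lemma 2.** For almost every $E$, almost surely, there is a real solution $w\notin L^2$ on $x>0$ with $\|\chi_nw\|\le e^{(\gamma+o(1))n}$.

*Proof.* The subadditive cocycle $\ln g$ has finite average $-\gamma$. Theorem 1.1 of Gouëzel and Karlsson [21] then gives $n_i\to\infty$ and $\delta_m\to0$ such that
$$
g(m,n_i)\le e^{(\gamma+\delta_m)m}g(0,n_i)\qquad(1\le m<n_i).
$$
The resolvent kernel is symmetric. We can therefore choose unit vectors $f_i$ such that $u_i=G_0\chi_{n_i}f_i$ has $\|\chi_0u_i\|\ge g(0,n_i)/2C_0$. By (8),
$$
\|\chi_mu_i\|\le g(m+1,n_i)\,\|\chi_{m+1}G_0\chi_m\|\qquad(1\le m<n_i-1).
$$
By (2) and Borel–Cantelli, the last factor is $O(m^2)$ for almost every $E$.

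A subsequence of $u_i/\|\chi_0u_i\|$ thus converges locally to a nonzero solution with the stated growth. It vanishes at $x=0$, so it is not in $L^2$ unless $E$ is one of the countably many half-strip eigenvalues. Take a nonzero real or imaginary part. ∎

#### 2. A perforated slab

**Lemma 3.** For given $I$ and $\tau$ there is a local event of positive probability with the following properties.

(a) A slab $X$, made of finitely many cells, is covered by impurities except for $M$ small rectangular holes.

(b) Let $s=(s_1,\dots,s_M)$ be the abscissae of the right edges $\sigma_i$ of the holes. Conditionally on the event and on all other coordinates, $s$ is uniform in a box $Q$. The potential depends on $s$ only through the positions of these edges.

(c) For every $s\in Q$, every $E\in I$ and all nonzero real tame solutions $u,v$, there is an $i$ with $\int_{\sigma_i}uv\,dy\ne0$.

*Proof.* First take $V\equiv V_{\rm imp}$. Tame solutions then contain only a fixed number $J$ of transverse modes. They lie in a $2J$-dimensional space $\mathcal U_E$ of real-analytic functions, which is invariant under translation in $x$ and has a basis continuous in $E$.

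For fixed $E$, choose $4J$ interior points such that no nonzero element of $\mathcal U_E$ vanishes at $2J$ of them. This can be done inductively, with each new point in any prescribed open set, because the zero sets to be avoided are nowhere dense. The property persists for nearby energies and under translation of the whole group.

Cover $I$ by finitely many such energy neighbourhoods and place the groups one after another. We obtain points $p_1,\dots,p_M$ with abscissae at least 4 apart. No product of two nonzero elements of $\mathcal U_E$, $E\in I$, vanishes at all of them.

Let $B_r(p)$ be the open square of half-side $r$ centred at $p$. Suppose $V=V_{\rm imp}$ on $|x|<b$ outside the squares $B_{2\delta}(p_i)$. We claim that, for large $b$ and small $\delta$, any product $uv$ as in (c) has no zero in at least one of these squares.

Otherwise take counterexamples with $b\to\infty$ and $\delta\to0$, normalized in cell 0. By (3) and the elliptic estimates, a subsequence converges locally uniformly to nonzero tame solutions for $V\equiv V_{\rm imp}$. Their product vanishes at every $p_i$, a contradiction.

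Fix such $b$ and $\delta$, and let $X=\{|x|<b\}$. Centre four impurities at $p_i\pm(\delta+\frac12,0)$ and $p_i\pm(0,\delta+\frac12)$. They cover $B_{3\delta}(p_i)$ except for the hole $B_\delta(p_i)$. Every point of $\overline X$ outside all the $B_{3\delta}(p_i)$ is interior to a unit square that stays away from all the $B_{2\delta}(p_i)$. Finitely many such squares cover these points.

The arrangement is stable under small displacements. Require exactly one Poisson point in a small box around each chosen centre, and no other impurity meeting $X$. Moving the right-hand impurity of a hole horizontally then changes only that hole's right edge. This proves (a)–(c). ∎

Widely spaced translates of this event are independent, so one of them occurs almost surely. It suffices to prove our assertions for almost every $s$, with all other coordinates fixed and typical.

#### 3. The modes of the infinite channel

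Write $H(s)$ for the Hamiltonian. Let $H_*$ and $G_*$ belong to the centre of $Q$, and put $U_s=H(s)-H_*$. Outside a null set $\mathcal N\subset I$ that does not depend on $s$, the following hold:

- $0<\gamma(E)<\infty$, and the limit (9) holds on both sides of $X$;
- Lemma 2 holds on a half-strip to the right of $X$;
- $G_*$ exists between any two cells, and $E$ is not an eigenvalue of $H_*$.

By (8), for $E\notin\mathcal N$, the operator $G_*$ maps sources of bounded support to solutions of size at most $e^{-(\gamma-o(1))|x|}$. Its kernel is real, because the $L^2$ solution is unique. Pairing a polynomially bounded solution $u$ of $(H(s)-E)u=0$ with these decaying solutions gives
$$
u=-G_*U_su . \tag{10}
$$
So every such $u$ is an eigenfunction and decays at rate at least $\gamma(E)$.

**Lemma 4.** Take a line in $Q$ parallel to $\mathbf 1=(1,\dots,1)$ and a null set $B\subset I$. Then $1_B(H(s))=0$ for almost every $s$ on the line.

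*Proof.* Let $r$ parametrize the line and put $R(r)=(H(s)+1)^{-1}$. Its kernel columns $R_p=R(\cdot,p)\in L^2$ are jointly continuous in $p$ and $r$. The resolvent identity gives the positive, trace-norm continuous derivative
$$
R'(r)=V_{\rm imp}\sum_i\int_{\sigma_i}|R_p\rangle\langle R_p|\,dy .
$$
For such a family, the Birman–Solomyak formula [22] states that the spectral measure weighted by $R'$ and integrated over $r$ is absolutely continuous. Hence ${\rm tr}[R'(r)1_B(H(s))]=0$ for almost every $r$.

The generalized eigenfunction expansion [23] writes this trace as
$$
V_{\rm imp}\int_B(E+1)^{-2}\sum_a\sum_i\int_{\sigma_i}u_{E,a}^2\,dy\;d\mu(E).
$$
Here $\mu$ is a maximal spectral measure and the $u_{E,a}$ are nonzero, real, polynomially bounded solutions. The integrand is strictly positive by Lemma 3(c), so $\mu(B)=0$. ∎

Taking $B=\mathcal N$ and using (10), we find that the spectrum in $I$ is pure point for almost every $s$. It remains to exclude decay faster than $\gamma$.

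Fix $E\notin\mathcal N$ with $\gamma(E)<\tau$. Let $w$ be given by Lemma 2, and put $h=[H,\theta]w$ for a step $\theta$ in its domain. Define
$$
\mathcal K_s=\ker(H(s)-E),\qquad
\mathcal K_s^0=\Big\{\varphi\in\mathcal K_s:\int h\varphi=0\Big\},\qquad
\mathcal Z_E=\{s:\mathcal K_s^0\neq\{0\}\}.
$$
We work with real functions. The kernels are finite-dimensional by (10).

**Lemma 5.** Almost every line parallel to $\mathbf 1$ misses $\mathcal Z_E$.

*Proof.* Fix $s\in\mathcal Z_E$ and let $d=\dim\mathcal K_s^0$. Let $\mathcal W$ be the space of solutions on $S$ of the form $v=c\,\theta w+f$ with $f\in L^2$. All of them are tame.

We first show $\dim\mathcal W\ge d+1$. This is clear if $\mathcal K_s\ne\mathcal K_s^0$. Otherwise consider
$$
f=-G_*(h+U_sf),
$$
which is a Fredholm equation on $L^2(X)$. The kernel of its transpose consists of the vectors $U_s\varphi$ with $\varphi\in\mathcal K_s$. By (10), $\int U_s\varphi\,G_*h=-\int h\varphi=0$, so the equation is solvable. Then $\theta w+f$ belongs to $\mathcal W$ but not to $L^2$, which proves the claim.

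Any $v=c\,\theta w+f\in\mathcal W$ has $(H(s)-E)f=-ch$, and $v=f$ on $X$. For $\varphi'\in\mathcal K^0_{s'}$, Green's identity therefore gives
$$
\int v\,(U_{s'}-U_s)\,\varphi'=0 . \tag{11}
$$
Let $s'\to s$ within $\mathcal Z_E$, with $(s'-s)/|s'-s|\to e$. Normalize $\varphi'$ in $L^2(X)$. By (10), a subsequence converges, uniformly on $X$, to a nonzero $\varphi\in\mathcal K_s^0$. Dividing (11) by $|s'-s|$, we obtain
$$
\sum_ie_i\int_{\sigma_i}v\varphi\,dy=0\qquad\text{for all }v\in\mathcal W . \tag{12}
$$

For fixed $\varphi$, Lemma 3(c) shows that (12) imposes at least $d+1$ independent conditions on $e$. The direction of $\varphi$ has only $d-1$ parameters. All possible $e$ thus lie in a closed semialgebraic cone $\mathcal C_s$ of dimension at most $M-2$. Taking $v=\varphi$ shows that $\pm\mathbf 1\notin\mathcal C_s$.

Let $\Pi$ be the projection along $\mathbf 1$. Then $\Pi\mathcal C_s$ is a closed proper cone in $\mathbb R^{M-1}$. Hence there are an open cone $K$, with rational axis and aperture, and a rational $r>0$ such that $\Pi(s'-s)\notin K$ for all $s'\in\mathcal Z_E$ within distance $r$ of $s$.

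Split $\mathcal Z_E$ into countably many pieces, each with common $(K,r)$ and diameter less than $r$. The projection of a piece has an empty cone at each of its points. It has no Lebesgue density point and is therefore null. ∎

Choose $w$ measurably in $E$ and in the pattern. By Fubini's theorem, almost every line meets $\mathcal Z_E$ only for a null set of energies. By Lemma 4, almost no $s$ on that line has an eigenvalue in this null set. Thus, almost surely, every eigenvalue in $I$ with $\gamma(E)<\tau$ is simple, and its eigenfunction satisfies
$$
\int h\varphi\ne0 . \tag{13}
$$
By Green's identity, this integral does not change when $\theta$ is translated to the right. Estimate (1) then gives $\rho_\varphi(x)\rho_w(x)\ge c>0$, so $\rho_\varphi(x)\ge e^{-2(\gamma+o(1))x}$.

Together with (10), this is the exact rate on the right, and reflection symmetry gives it on the left. Letting $E_0$ and $\tau$ increase through countable sets proves part (i).

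#### 4. Escape from the dumbbell

Let $A_{*,L}$ be the dumbbell operator built from the potential of $H_*$. For $\Lambda=0$ it has at most $CL$ eigenvalues below $E_0+1$, by heat-kernel domination. By Borel–Cantelli, almost every $E\in I$ is at distance at least $L^{-3}$ from these eigenvalues for all large $L$. We add the exceptional energies to $\mathcal N$, as Lemma 4 permits.

For $\Lambda\ge0$, suppose $\|u\|=1$ and $\|(A_{*,L}-E)u\|=\delta\le1$. Taking imaginary parts gives $\Lambda\|1_Ru\|^2\le\delta$. Removing the loss term then gives $L^{-3}\le\delta+\sqrt{\Lambda\delta}$. Since the resolvent is compact,
$$
\|(A_{*,L}-E)^{-1}\|\le CL^6 . \tag{14}
$$

Let $\zeta$ equal 1 on $|x|<\ell-1$ and fall to zero in the two end cells of the channel. Then
$$
(A_{*,L}-E)^{-1}1_X=\zeta G_*1_X-(A_{*,L}-E)^{-1}[H,\zeta]G_*1_X\longrightarrow G_*1_X \tag{15}
$$
in norm, by (14) and exponential decay.

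Now let $(E,\varphi)$ be a real normalized eigenpair of $H$ satisfying (13). Put $\tilde\varphi=\zeta\varphi/\|\zeta\varphi\|$. We claim that, for large $L$,
$$
\|(A_L-E)u\|\ge L^{-7}\|u\|\qquad\text{for all }u\perp\tilde\varphi\text{ in the domain of }A_L. \tag{16}
$$
Otherwise there are normalized counterexamples $u_L$ for arbitrarily large $L$. By (14) and (15) they satisfy $u_L=-G_*U_su_L+o(1)$. The operator $G_*U_s$ is compact, so a subsequence converges to a normalized eigenfunction orthogonal to $\varphi$. This contradicts simplicity.

Fix $0<\epsilon<\gamma/3$, where $\gamma=\gamma(E)$, and put $\delta=e^{-(\gamma-\epsilon)\ell}$. The residual
$$
f=(A_L-E)\tilde\varphi=(A_L^*-E)\tilde\varphi
$$
is supported in the end cells. Hence $\|f\|=O(\delta)$ and $\langle\tilde\varphi,f\rangle=O(\delta^2)$.

Let $P$ project onto $\tilde\varphi^\perp$, and let $D=P(A_L-E)P$ act on that space. It has compact resolvent, and (16) gives $\|D^{-1}\|\le2L^7$ for large $L$. For $|\lambda|\le L^{-8}$, the vector
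$$
\varphi_L=\tilde\varphi-(D-\lambda)^{-1}Pf
$$
is an eigenvector of $A_L$ with eigenvalue $z_L=E+\lambda$ exactly when
$$
\lambda=\langle\tilde\varphi,f\rangle-\langle f,(D-\lambda)^{-1}Pf\rangle .
$$
The right side is analytic and $O(L^7\delta^2)$. Rouché's theorem gives a solution, with
$$
|z_L-E|\le CL^7e^{-(\gamma-\epsilon)L},\qquad\|\varphi_L-\varphi\|\to0 . \tag{17}
$$
This bounds $\Gamma_L=-2\,{\rm Im}\,z_L$ from above.

For the lower bound, let $\theta_\ell$ be a step in the right collar, and put $v=\theta(1-\theta_\ell)w$. Then
$$
(A_L-z_L)v=h+(E-z_L)v+v_R ,
$$
where $v_R$ is supported in the collar. By (1) and Lemma 2, both $\|v\|$ and $\|v_R\|$ are at most $Ce^{(\gamma+\epsilon)\ell}$. The operator $A_L$ is symmetric for the bilinear pairing, so $\int\varphi_L(A_L-z_L)v=0$. Therefore
$$
\Big|\int h\varphi_L\Big|\le Ce^{(\gamma+\epsilon)\ell}\big(|E-z_L|+\|1_R\varphi_L\|\big).
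$$

The left side has a nonzero limit by (13). The term containing $|E-z_L|$ tends to zero by (17). Thus $\|1_R\varphi_L\|\ge ce^{-(\gamma+\epsilon)\ell}$, and for $\Lambda>0$,
$$
\Gamma_L=2\Lambda\,\|1_R\varphi_L\|^2/\|\varphi_L\|^2\ge c'e^{-(\gamma+\epsilon)L}.
$$
As $\epsilon$ is arbitrary, (6) follows.

Finally, $e^{-itA_L}$ is a contraction and $e^{-itA_L}\varphi_L=e^{-iz_Lt}\varphi_L$. So (17) proves (5), uniformly in time, for finite combinations of modes. For the finitely many $L$ at which mode $j$ has not been constructed, set $z_{j,L}=E_j$. Truncating the expansion of $\psi_0$ gives (5) in general.

In particular, uniformly in $t$,
$$
N_L(t)=\sum_j|c_j|^2e^{-\Gamma_{j,L}t}+o(1).
$$
Equation (7) follows from (6) by dominated convergence. The assertion for $\Lambda=0$ follows from (5) by the same truncation. This proves Theorem 1. ∎

### B. Regularly distributed scatterers

By density we may take $\psi_0$ smooth and compactly supported. Let $\zeta_\ell=\zeta_1(x/\ell)$ be a smooth cutoff supported in the channel and equal to 1 on its central half. Conservation of energy on $S$ gives $\|[H,\zeta_\ell]e^{-itH}\psi_0\|\le C/L$. Two applications of Duhamel's formula yield
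$$
\|\psi_L(t)-e^{-itH}\psi_0\|\le Ct/L \tag{18}
$$
for large $L$. This proves the first half of Theorem 2.

The spectrum of a periodic planar waveguide is absolutely continuous [24]. Its analytic band functions are therefore nonconstant, and their critical values form a locally finite set. Choose a finite union $J$ of compact intervals that avoids these values and carries all but $\delta$ of the spectral weight of $\psi_0$.

For $z=E+i\epsilon$ with $E\in J$ and small $\epsilon>0$,
$$
\sup_{m,n}\|\chi_n(H-z)^{-1}\chi_m\|\le C . \tag{19}
$$
Indeed, the Bloch decomposition gives a bounded part and finitely many simple-pole integrals $\int a(k)e^{ikx}(k-k(z))^{-1}dk$, with smooth compactly supported $a$. These Dirichlet integrals are bounded uniformly in $x$ and $z$.

Put $u=(A_L-z)^{-1}\psi_0$, and let $\zeta$ fall from 1 to 0 in the collars. Then $(H-z)\zeta u=\psi_0+f$, where $f$ is supported in the collars and $\|f\|\le C\|1_Ru\|$. Applying (19) in each cell gives
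$$
\|u\|^2\le CL\,(1+\|1_Ru\|^2)\qquad(E\in J). \tag{20}
$$

The function
$$
m_L(E)=\pi^{-1}{\rm Im}\langle\psi_0,u\rangle=\pi^{-1}\big(\epsilon\|u\|^2+\Lambda\|1_Ru\|^2\big)
$$
is a probability density. Its Fourier transform is $e^{-\epsilon t}\langle\psi_0,\psi_L(t)\rangle$ for $t\ge0$. By (18), it converges weakly to the spectral measure of $\psi_0$ as $L\to\infty$ and $\epsilon\to0$. Its weight outside $J$ is thus at most $\delta+o(1)$.

Take $\epsilon=1/t_L$. Since $N_L$ is nonincreasing, Plancherel's identity and (20) give
$$
(1-e^{-2})N_L(t_L)\le2\epsilon\int_0^\infty e^{-2\epsilon t}N_L(t)\,dt=\frac\epsilon\pi\int\|u\|^2dE\le\delta+o(1)+C\,\frac{L}{t_L}.
$$
Let $L\to\infty$ and then $\delta\to0$. This proves Theorem 2. ∎

### C. Quantum impedance

Reference [5] considers the impedance $-i\,\partial_xu/u$, in units of $\hbar/m$, and argues that it is of order $1/\xi$. This quantity is singular at nodes, so we average it with the density over a unit window:
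$$
Z(x)=\frac{-i}{\rho_u(x)}\int_x^{x+1}\!\!\int_0^W\bar u\,\partial_xu .
$$
Its real part is proportional to the current, and ${\rm Im}\,Z=-\frac12(\ln\rho_u)'$.

For a real eigenfunction $\varphi_j$ of the random channel, $Z$ is purely imaginary. Theorem 1(i) gives
$$
\overline Z:=\lim_{b\to\infty}\frac1b\int_0^bZ(x)\,dx=i\gamma(E_j).
$$
The estimate of Ref. [5] thus becomes an identity. By (6), the lifetime of the mode is $\exp[(|\overline Z|+o(1))L]$.

For a propagating Bloch wave, $\rho_u$ is periodic and the current is a nonzero constant. Its mean impedance is therefore real and nonzero.

## IV. Conclusion

Random and regular impurities at the same fill factor give different escape laws. A drained regular channel empties in a time of order $L$. A drained random channel loses each mode at the time $\exp[(1+o(1))L/\xi(E)]$, and a closed one keeps the cloud near its release point for all times. The infinite random channel has no mobility edge. The finite one has an effective edge at $\xi(E)=L/\ln t$.

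These results have limits. They concern linear evolution and do not show that a persistent interaction is harmless. Escape is modelled by a loss term in the reservoirs. The averaging argument needs continuously distributed positions, so it does not cover impurities restricted to a pixel grid. Finally, we obtain neither a closed formula for $\gamma(E)$ nor a rate of convergence in $L$.
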